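# Convex entire noncommutative functions are quadratic: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helton, Pascoe, Tully-Doyle and Vinnikov proved that a noncommutative function $F(a,x)$ that is real entire in $x$, and matrix convex in $x$ near $x=0$, has degree at most two in $x$. Their proof rests on Löwner's theorem and the integral representation of Pick functions. We give a self-contained proof of about one page. It tests midpoint convexity on one explicit pair of tridiagonal matrices in each size, and otherwise uses only elementary facts about real power series. The same proof gives a sharp Cauchy-type estimate under weaker hypotheses.

## 1. The theorem

Let $\mathbb H_s$ denote the Hermitian $s\times s$ matrices, with the positive semidefinite order $\preceq$. Fix a tuple $A\in\mathbb H_\kappa^{\tilde g}$ and put
$$C_A=\{U^*(I_m\otimes A)U:\ m\ge1,\ U\text{ unitary of size }\kappa m\}.$$
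Operations on tuples are performed coordinatewise.

Let $a=(a_1,\dots,a_{\tilde g})$ and $x=(x_1,\dots,x_g)$ be noncommuting Hermitian variables. For each $n\ge0$, let $F_n(a,x)$ be a Hermitian $N\times N$ matrix-valued noncommutative (nc) polynomial, homogeneous of degree $n$ in $x$. At tuples $\alpha,X$ of Hermitian $s\times s$ matrices, its value is a Hermitian operator on $\mathbb C^N\otimes\mathbb C^s$ of the form
$$F_n(\alpha,X)=\sum_w P_w\otimes w(\alpha,X),\qquad P_w\in\mathbb C^{N\times N}.$$
The sum is finite, and each word $w$ contains exactly $n$ letters from $x$.

We consider a function $F$ with the following properties. For each $\alpha\in C_A$, of size $s$ say, there is an open ball $B_\alpha$ about $0$ in $\mathbb H_s^g$ such that:

- **(P) Power series.** For $X\in B_\alpha$, the series $\sum_{n\ge0}F_n(\alpha,X)$ converges to $F(\alpha,X)$.
- **(C) Convexity.** For $X,Y\in B_\alpha$,
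$$F\big(\alpha,\tfrac{X+Y}2\big)\preceq\tfrac12\big(F(\alpha,X)+F(\alpha,Y)\big).$$
- **(E) Real entirety.** The function $F(\alpha,\cdot)$ continues analytically from $B_\alpha$ to a neighborhood of $\mathbb H_s^g$ in $(\mathbb C^{s\times s})^g$.

As in [HPTV], the continuation is again denoted by $F$.

**Theorem 1.** *If (P), (C) and (E) hold, then*
$$F(\alpha,X)=F_0(\alpha,X)+F_1(\alpha,X)+F_2(\alpha,X)$$
*for every $\alpha\in C_A$ and every Hermitian tuple $X$ of the same size.*

This contains the main theorem of [HPTV]. There, "$x$-real entire at $(C_A,0)$" gives (P) and (E), and "matrix convex in $x$ at $(C_A,0)$" gives (C). That paper also requires the radius of $B_\alpha$ to be independent of $\alpha$, which we do not need.

## 2. Previous work and what is new

Helton and McCullough [HM] proved that matrix convex nc polynomials have degree at most two. Hay, Helton, Lim and McCullough [HHLM] treated polynomials in two classes of variables.

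The extension to real entire functions is due to Helton, Pascoe, Tully-Doyle and Vinnikov [HPTV], and theirs is the only proof of the full statement that I know. It restricts $F$ to a one-variable slice $f$ and then uses four results:

1. If $f$ is operator convex, then $(f(t)-f(0))/t$ is operator monotone [BS].
2. Löwner's theorem, which continues this quotient to a Pick function.
3. Nevanlinna's integral representation of Pick functions.
4. The representing measure has no mass on an interval across which the function continues by reflection.

One can replace the first three by the Kraus integral representation of operator convex functions, but that theorem contains the same difficulty. One can also obtain a representation from the butterfly realization of Pascoe and Tully-Doyle [PT1, §4]. Its proof uses the nc Hessian, a density argument, a Hilbert space construction and a spectral radius estimate. In either case, one must still show that the representation has no nonzero spectrum.

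**What is new.** The proof below uses none of these results, and it constructs no measure or realization. It derives the theorem from the coefficient inequality $c_{k+2}^2\le c_2c_{2k+2}$ and proves that inequality directly from the definition of convexity. It needs no Hessians, divided differences or continuation off the real line. It also weakens the hypotheses: the balls $B_\alpha$ may shrink with the matrix size, and only the trace of $F$ along a line has to be continued (Theorem 2).

**Credit for the ingredients.**

- The slice $X\otimes T$ is taken from [HPTV].
- The Hankel positivity in Step 1 is known. Hansen and Tomiyama [HT, Theorem 1.2] derived it from Kraus's divided-difference criterion and used its $2\times2$ minors to restrict the degrees of matrix convex polynomials. See [He] for the converse and [PT1, §4] for an nc version. The short derivation given here appears to be new.
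- Reading powers of tridiagonal matrices as counts of walks is classical [Fl]. Lattice paths are used in [PT2] to construct matrix convex functions.
- Step 2 is Pringsheim's theorem [Ti, §7.21].
- Step 3 is a standard device for bounded positive definite functions on semigroups [BCR, Ch. 4].

Each ingredient is proved in full below.

## 3. Proof of Theorem 1

Fix $\alpha\in C_A$ of size $s$, a tuple $X\in\mathbb H_s^g$, and a vector $v\in\mathbb C^N\otimes\mathbb C^s$. Put
$$c_n=v^*F_n(\alpha,X)v\in\mathbb R,\qquad f(t)=v^*F(\alpha,tX)v.$$
By (P) and (E), $f$ is real analytic on $\mathbb R$ and equals $\sum c_nt^n$ near $0$. It suffices to show that $c_n=0$ for $n\ge3$. Indeed, the identity theorem then gives $f(1)=c_0+c_1+c_2$, and $v$ is arbitrary.

For every $d\ge1$ we have $\alpha\otimes I_d\in C_A$. For $T\in\mathbb H_d$, evaluating word by word gives
$$F_n(\alpha\otimes I_d,X\otimes T)=F_n(\alpha,X)\otimes T^n.$$
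So by (P) and (C), the series
$$\varphi(T):=\sum_{n\ge0}c_nT^n=(v\otimes I_d)^*\,F(\alpha\otimes I_d,X\otimes T)\,(v\otimes I_d)$$
converges and is midpoint convex for $T$ near $0$ in $\mathbb H_d$.

### Step 1. The matrix $(c_{i+j})_{i,j=1}^d$ is positive semidefinite.

Let $J\in\mathbb H_d$ be the adjacency matrix of the path with vertices $1,2,\dots,d$. Thus $J_{ij}=1$ if $|i-j|=1$, and $J_{ij}=0$ otherwise. Let $L=e_1e_1^*$, the adjacency matrix of a loop at vertex $1$. For small real $t$, convexity gives
$$0\preceq G(t):=\frac{\varphi(tJ+tL)+\varphi(tJ-tL)}2-\varphi(tJ)=\sum_{n\ge0}c_nt^nW_n,$$
where
$$W_n=\frac{(J+L)^n+(J-L)^n}2-J^n.$$

The matrix $W_n$ is the sum of all words of length $n$ in $J$ and $L$ in which $L$ occurs a positive even number of times. Hence $(W_n)_{ij}$ counts the $n$-step walks from $i$ to $j$ that use the loop a positive even number of times.

There is exactly one shortest such walk. It takes $i-1$ steps down to vertex $1$, goes twice around the loop, and takes $j-1$ steps up to $j$. Its length is $i+j$. Therefore
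$$G(t)_{ij}=c_{i+j}\,t^{i+j}+O(t^{i+j+1}).$$
Multiplying $G(t)$ on both sides by $\operatorname{diag}(t^{-1},\dots,t^{-d})$ and letting $t\to0$ gives $(c_{i+j})_{i,j=1}^d\succeq0$.

For $d=k+1$, the principal submatrix on the indices $1$ and $k+1$ yields
$$c_2\ge0,\qquad c_{2k+2}\ge0,\qquad c_{k+2}^2\le c_2\,c_{2k+2}\qquad(k\ge1).\tag{1}$$

### Step 2. The series $\sum_{k\ge1}c_{2k}t^{2k}$ converges for all $t$.

The function $h(t)=\frac12\big(f(t)+f(-t)\big)-c_0$ is real analytic on $\mathbb R$, and this series is its Taylor series at $0$. Write the series as $\sum h_nt^n$. By (1), every $h_n\ge0$.

Suppose its radius of convergence $\rho>0$ is finite. By the identity theorem, the series equals $h$ on $(-\rho,\rho)$. Differentiate $j$ times at $t\in(0,\rho)$, discard all terms but the $n$th, and let $t\uparrow\rho$. This gives
$$\frac{h^{(j)}(\rho)}{j!}\ge\binom nj h_n\,\rho^{\,n-j}\qquad(n,j\ge0),$$
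where $\binom nj=0$ for $j>n$. Since $h$ is analytic at $\rho$, there is a $\delta>0$ such that
$$h(\rho+\delta)=\sum_{j\ge0}\frac{h^{(j)}(\rho)}{j!}\,\delta^j\ \ge\ h_n(\rho+\delta)^n\qquad\text{for every }n.$$
So the radius of convergence is at least $\rho+\delta$, a contradiction.

### Step 3. The coefficients $c_n$ vanish for $n\ge3$.

Fix $r>0$ and put $b_k=|c_{k+2}|\,r^k$ for $k\ge1$. By (1),
$$b_k^2\le c_2\,b_{2k}.$$
The right side is bounded in $k$ by Step 2. Hence $M=\sup_kb_k$ is finite and satisfies $M^2\le c_2M$. Thus $M\le c_2$, that is,
$$|c_{k+2}|\le c_2\,r^{-k}\qquad(k\ge1).\tag{2}$$
Letting $r\to\infty$ gives $c_{k+2}=0$ for all $k\ge1$. This proves Theorem 1. $\qquad\blacksquare$

## 4. A sharp estimate from the same proof

Inequality (2) plays the role that Cauchy's estimate plays in Liouville's theorem. It has a matrix form that needs much less than (E).

**Theorem 2.** *Assume only (P) and (C). Fix $\alpha\in C_A$, a Hermitian tuple $X$ of the same size, and $0<R\le\infty$. Suppose the germ at $0$ of the scalar function $t\mapsto\operatorname{tr}F(\alpha,tX)$ has a real analytic continuation to $(-R,R)$. Then*
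$$-R^{2-n}F_2(\alpha,X)\preceq F_n(\alpha,X)\preceq R^{2-n}F_2(\alpha,X)\qquad(n\ge3).$$
*For $R=\infty$ this means $F_n(\alpha,X)=0$. For finite $R$ the constant $R^{2-n}$ is best possible.*

*Proof.* Step 1 used only (P) and (C), so (1) holds for every $v$. In particular, $F_{2k}(\alpha,X)\succeq0$ for $k\ge1$, and therefore
$$0\le c_{2k}\le\|v\|^2\operatorname{tr}F_{2k}(\alpha,X).$$
Apply Step 2 to the continued trace in place of $f$, supposing $\rho<R$ in place of $\rho<\infty$. It shows that $\sum_k\operatorname{tr}F_{2k}(\alpha,X)\,t^{2k}$ converges for $|t|<R$. By comparison, so does $\sum_kc_{2k}t^{2k}$.

Step 3 now gives (2) for every $r<R$. Letting $r\uparrow R$, we obtain
$$|v^*F_n(\alpha,X)v|\le R^{2-n}\,v^*F_2(\alpha,X)v\qquad(n\ge3)$$
for every $v$, which is the stated inequality.

For sharpness, take one variable $x$ and
$$F(x)=x^2(1-x/R)^{-1}=R^2(1-x/R)^{-1}-R^2-Rx.$$
This function is matrix convex on $\|X\|<R$, because inversion is convex on positive definite matrices. At $X=1$ we have $F_2(1)=1$ and $F_n(1)=R^{2-n}$. $\qquad\blacksquare$
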